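# QCD in any even dimension: the gauge coupling at one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one loop $\beta$-function of the gauge coupling and the Landau gauge field anomalous dimensions are computed for the most general renormalizable massless version of QCD in $2n+2$ dimensions, for every $n$ and every simple gauge group. The gluon self-couplings enter through an explicit quadratic form, which vanishes identically in six dimensions and has rank one in eight. We prove that it is indefinite in ten and all higher even dimensions, and write out the ten dimensional case in full. The large $N_f$ fixed point is shown to lie, at leading order, on a null line of this form. As a result the quark exponent agrees at $O(\epsilon)$ with that of the non-abelian Thirring model through $O(1/N_f^2)$ for all $n\geq2$, and its $O(1/N_f^3)$ term is determined at the same order in $\epsilon$.

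## 1 Introduction.

Quantum Chromodynamics (QCD) is asymptotically free in four dimensions, [1]. Away from four dimensions it has a Wilson-Fisher fixed point, which for a large number $N_f$ of quark flavours is equivalent to that of the non-abelian Thirring model, [2]. The quark exponents of this universality class are known as functions of the dimension $d$ at $O(1/N_f^2)$, [3]. Near each even dimension they should be reproduced by a local renormalizable gauge theory with a higher derivative gluon kinetic term.

These theories have so far been renormalized one dimension at a time. Gracey treated six dimensions at two loops, [4]. Casarin and Tseytlin confirmed the one loop terms with the heat kernel, and remarked on the unexpected absence of the cubic coupling from the gauge $\beta$-function, [5]. Gracey then renormalized the eight dimensional $SU(N_c)$ theory, [6], where both cubic couplings do appear, and proposed ten dimensions as the next case. In general even dimension the abelian theory, [7], and classical conformally invariant Lagrangians, [8, 9], have been studied. Kinetic terms of arbitrary order have been considered at fixed $d=4$, [10].

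In this article we determine the gauge $\beta$-function and the three field anomalous dimensions in all even dimensions at once, with every coupling arbitrary. The result, (4.1) to (4.3), is a constant plus a quadratic form in the cubic couplings. The constant is implicitly contained in the exponents of [3], and we derive it directly so that the comparison is a real test. What is new is the dependence on the couplings and its consequences. We do not compute the gluonic parts of the $\beta$-functions of the other couplings, which [6] provides in eight dimensions.

The cubic couplings are classified in section 2 and the graphs are evaluated in section 3. Section 4 contains the renormalization group functions, and section 5 the comparison with the large $N_f$ expansion. The sign of the $\beta$-function is studied in section 6, and section 7 lists what remains open.

## 2 Background.

We work in Euclidean space with $d=2n+2-2\epsilon$ and $n\geq2$. The gluon has dimension $1$ and the quark has dimension $n+\frac12$, so the kinetic term is the only marginal operator containing quarks. The general Lagrangian is therefore

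$$
L=\frac1{g^2}\Big[\frac14G^a_{\mu\nu}\big((-D^2)^{n-1}G_{\mu\nu}\big)^a+\sum_I\lambda_I{\cal O}_I\Big]+\bar\psi\gamma^\mu D_\mu\psi+L_{\rm gf}. \tag{2.1}
$$

Here $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$ in the adjoint representation. The ${\cal O}_I$ are a basis of gauge invariant operators of dimension $2n+2$ with at least three field strengths.

We use the Landau gauge, where the gluon propagator is $g^2\delta^{ab}P_{\mu\nu}(p)/(p^2)^n$ with $P_{\mu\nu}$ the transverse projector. The extra powers of $\Box$ in the ghost term of [6] can be absorbed into the antighost, leaving the usual ghost Lagrangian. We set $N=N_fT_F\,{\rm tr}\,1$, where the trace is over spinor indices.

Only the three-gluon vertex will be needed. Take incoming momenta $p_i$ and polarizations with $e_i\cdot p_i=0$, and put $x=p_1^2$, $y=p_2^2$, $z=p_3^2$. The vertex is $-2ig^{-2}(f^{abc}{\cal V}+d^{abc}\widetilde{\cal V})$, where the second colour tensor exists only for $SU(N_c)$ with $N_c\geq3$. There are too few vectors to saturate an $\varepsilon$-tensor. Hence

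$$
{\cal V}=v_1Y_1+v_2Y_2+v_3Y_3+2HZ,\qquad Y_3=(e_1\cdot e_2)(e_3\cdot p_1),\qquad Z=(e_1\cdot p_2)(e_2\cdot p_3)(e_3\cdot p_1). \tag{2.2}
$$

Throughout, the labels $1$ and $2$ denote the cyclic images of the label $3$. The form factor $v_3$ is a homogeneous polynomial of degree $n-1$, symmetric in $x$ and $y$. The polynomial $H$ has degree $n-2$ and is totally symmetric.

When $x=0$ we may take $e_1=p_1$, and gauge invariance then gives $2{\cal V}=(z^n-y^n)\,e_2\cdot e_3$. Equivalently

$$
v_1=\phi_{n-1}(y,z),\qquad v_2-v_3=(y-z)H\qquad\text{at }x=0, \tag{2.3}
$$

where $\phi_m(y,z)=(y^{m+1}-z^{m+1})/(y-z)$.

To solve these conditions we introduce

$$
\omega_{ijk}=\frac{(n-1-i)!\,(n-1-j)!\,(n-1-k)!}{(n-1)!\;i!\,j!\,k!},\qquad
\Omega=\!\!\sum_{i+j+k=n-1}\!\!\omega_{ijk}x^iy^jz^k,\qquad
\widehat\Omega=\!\!\sum_{i+j+k=n-2}\!\!\omega_{ijk}x^iy^jz^k. \tag{2.4}
$$

These are proportional to the divergent parts of triple-$K$ integrals in the conformal three-current correlator, [11]. That suggested the choice, but conformal symmetry is not assumed anywhere below. We will repeatedly use

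$$
\Omega(0,y,z)=\phi_{n-1}(y,z),\qquad \omega_{i-1,j,k}=i(n-i)\,\omega_{ijk}. \tag{2.5}
$$

By (2.3) the polynomial $v_1+v_2-v_3-\Omega-(x+y-z)H$ vanishes at $x=0$, and by symmetry also at $y=0$. It therefore equals $2xyK_3$ for a polynomial $K_3=K(x,y;z)$ of degree $n-3$ which is symmetric in $x$ and $y$. Adding the two cyclic images of this relation gives

$$
v_3=\Omega+z\,(H+yK_1+xK_2). \tag{2.6}
$$

This is a polynomial form of the Ball-Chiu decomposition, [12], with a different choice of longitudinal part.

All such $H$ and $K$ occur. Let $J_\nu=D_\mu G_{\mu\nu}$, and let $x,y,z$ stand for $-D^2$ acting on the first, second and third factor of an operator. Then

$$
\tfrac13\,\delta H\,f^{abc}G^a_{\mu\nu}G^b_{\nu\rho}G^c_{\rho\mu}+\delta K\,f^{abc}J^a_\mu J^b_\nu G^c_{\mu\nu} \tag{2.7}
$$

adds $\delta H(xY_1+yY_2+zY_3+2Z)+\sum_{\rm cyc}xy\,\delta K_3(Y_1+Y_2)$ to ${\cal V}$. This shifts $H$ by $\delta H$ and $K$ by $\delta K$. So the coefficients of $H$ and $K$ are a complete and independent set of cubic couplings. There are one, two and four of them in six, eight and ten dimensions.

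For conversion between bases we note that the kinetic term of (2.1) alone gives

$$
{\cal V}_{\rm kin}=\sum_{\rm cyc}\Big[\tfrac12z^{n-1}(Y_1+Y_2)-\phi_{n-2}(x,y)\,(p_1\cdot p_2\,Y_3+Z)\Big]. \tag{2.8}
$$

The same argument applies to $\widetilde{\cal V}$ with $\Omega$ omitted. Now $\widetilde H$ is totally antisymmetric and $\widetilde K$ is antisymmetric in $x$ and $y$. These couplings are odd under charge conjugation and first occur in ten dimensions.

## 3 Technical details.

We absorb $(4\pi)^{-n-1}$ into $g^2$, use the $\overline{\rm MS}$ scheme, and differentiate with respect to the logarithm of the squared scale. With these conventions, which match [6], a one loop $2$-point function equal to its tree value times $1+\gamma/\epsilon$ has anomalous dimension $\gamma$.

In the Landau gauge each correction to the ghost-gluon vertex is proportional to both external ghost momenta, and is therefore finite, [13]. This argument does not depend on the power of the gluon propagator. Hence

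$$
\beta_1=-\tfrac12\epsilon g+\tfrac12g\,(\gamma_A+2\gamma_c). \tag{3.1}
$$

The tadpole graph in the gluon $2$-point function has only power divergences. So no operator with four or more field strengths contributes to (3.1) at one loop.

The remaining gluon graph involves the square of the vertex, summed over transverse polarizations. Each polarization is either one of the $d-2$ unit normals to the plane of the momenta, or lies in that plane. Let $\Delta^2=xy-(p_1\cdot p_2)^2$. There are two kinds of non-zero component.

- If legs 1 and 2 have the same normal polarization and leg 3 is in the plane, then ${\cal V}=\Delta v_3/\sqrt z$, and cyclically.
- If all three are in the plane, then ${\cal V}=\Delta v_0/\sqrt{xyz}$.

Using $\sum_{\rm cyc}z\,p_1\cdot p_2=-2\Delta^2$ and (2.6), the second amplitude is

$$
v_0=\sum_{\rm cyc}p_1\cdot p_2\,v_3+2H\Delta^2=-\tfrac12(x+y+z)\,\Omega-xyz\,(K_1+K_2+K_3). \tag{3.2}
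$$

Thus the sum of squares is $\Delta^2{\cal N}/(xyz)$, with

$$
{\cal N}=(d-2)\,(yz\,v_1^2+zx\,v_2^2+xy\,v_3^2)+v_0^2. \tag{3.3}
$$

Take $p_3$ as the external momentum and $p_1$ as the loop momentum, so that $\Delta^2=z\,p_{1\perp}^2$. A factor $p_{1\perp}^2$ raises the dimension of the integral by two and multiplies it by $2\pi(d-1)$, as in the shifts of [14]. For $F$ homogeneous of degree $2n$ in $x,y,z$ we therefore define $R[F]$ by the ultraviolet pole

$$
\int\frac{d^{d+2}p_1}{(2\pi)^{d+2}}\,\frac{F}{(xy)^{n+1}}\;\simeq\;\frac{z^n}{(4\pi)^{n+2}}\,\frac{R[F]}{\epsilon}. \tag{3.4}
$$

For polynomial $F$ there is no infrared divergence, and the standard massless bubble gives

$$
R[x^iy^jz^k]=\frac{(-1)^{n-k}\;i!\,j!}{(n-i)!\,(n-j)!\,(n-k)!\,(i+j+1)!}. \tag{3.5}
$$

This is zero if any exponent exceeds $n$.

The gluon and ghost loops contribute to the transverse inverse propagator as

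$$
-\frac{2C_A}{d-1}\int\frac{d^dp_1}{(2\pi)^d}\frac{p_{1\perp}^2\,{\cal N}}{(xy)^{n+1}}+\frac{C_A}{d-1}\int\frac{d^dp_1}{(2\pi)^d}\frac{p_{1\perp}^2}{xy}.
$$

The quark loop is $2Nz^{d/2-1}\Gamma^2(d/2)\Gamma(2-d/2)/((4\pi)^{d/2}\Gamma(d))$, as in the abelian theory, [7]. Extracting the poles,

$$
\gamma_A=g^2\Big[Nq_n-C_A\,R\big[{\cal N}-\tfrac12x^ny^n\big]-C_d\,R[\widetilde{\cal N}]\Big],\qquad q_n=\frac{(-1)^{n-1}\,2n\;n!}{(2n+1)!}. \tag{3.6}
$$

Here $d^{acd}d^{bcd}=C_d\delta^{ab}$ and $\widetilde{\cal N}$ is built from $\widetilde{\cal V}$. There is no cross term because $f^{acd}d^{bcd}=0$.

The ghost self-energy is $-g^2C_A\int\Delta^2/(x^{n+1}y)$, so $\gamma_c=-\frac12(2n+1)R[y^nz^n]\,C_Ag^2$. For the quark, the average of $P_{\mu\nu}(k)\gamma_\mu(\gamma\cdot k)(\gamma\cdot p)(\gamma\cdot k)\gamma_\nu$ over unit vectors $k$ is $(d-1)(d-4)\,\gamma\cdot p/d$. The radial integral supplies $1/(n!\,\epsilon)$. Therefore

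$$
\gamma_c=-\tfrac12\,t_nC_Ag^2,\qquad\gamma_\psi=(n-1)\,t_nC_Fg^2,\qquad t_n=\frac{2n+1}{(n+1)!}. \tag{3.7}
$$

To evaluate (3.6) we need the moments $M(l,m,r)=R[x^ly^mz^r\Omega]$ with $l+m+r=n+1$. They follow from an adaptation of the triangle rule, [15]. Put

$$
\Omega_1=(n-x\partial_x)\Omega,\qquad\Omega_2=(n-y\partial_y)\Omega,\qquad X=\Omega_2\,p_1-\Omega_1\,p_2.
$$

In $2n+4$ dimensions and at fixed $p_3$,

$$
\frac{\partial}{\partial p_1}\cdot X=(2n+1)(2n+2)\,\Omega,\qquad 2p_1\cdot X=(2n+1)\,x\,\Omega+n\,(y^n-z^n). \tag{3.8}
$$

The formula for $-2p_2\cdot X$ is the second of these with $x$ and $y$ exchanged.

To prove (3.8), note that $\partial_x\Omega_1=\partial_y\Omega_2=\widehat\Omega$, and compare coefficients of $x^iy^jz^k$ using (2.5). The two equations become

$$
(2n+4+2i)(n-j)+(2n+4+2j)(n-i)+2\big[i(n-i)+j(n-j)-k(n-k)\big]=(2n+1)(2n+2),
$$

$$
2i(n-j)+i(n-i+1)+j(n-j)-k(n-k)=(2n+1)\,i.
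$$

The first holds for $i+j+k=n-1$ and the second for $i+j+k=n$. The pure powers $x^n,y^n,z^n$ in the second equation of (3.8) have coefficients $2n+1,\,n,\,-n$ on both sides.

A total derivative has no ultraviolet pole. Applying this to the divergence of $X\,x^{l-n-1}y^{m-n-1}$ gives

$$
(2n+1)(l+m)\,M(l,m,r)=n\,R\Big[x^ly^mz^r\Big((n+1-l)\frac{y^n-z^n}{x}+(n+1-m)\frac{x^n-z^n}{y}\Big)\Big]. \tag{3.9}
$$

If $l,m,r\geq1$, every term on the right is a monomial with an exponent above $n$. This proves the identity on which our results rest,

$$
R[\,xyz\,\Omega\,F\,]=0\qquad\text{for every polynomial }F\text{ of degree }n-2. \tag{3.10}
$$

Now let $1\leq l\leq n$. For $r=0$ only the two terms containing $z^n$ survive in (3.9), and $R$ of each monomial is $1/(n+1)!$.

For $m=0$ there are two terms with a negative power of $y$. The one containing $z^n$ is ultraviolet finite. The other is the integral of $x^{l-1}/y^{n+2}$, and gives $R[x^{l+n}y^{-1}z^r]=1/(n+1)!$. Hence

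$$
M(l,n+1-l,0)=-\frac{n}{(2n+1)(n+1)!},\qquad M(l,0,n+1-l)=\frac{1-(-1)^lu_l}{(2n+1)(n-1)!\;l}, \tag{3.11}
$$

where $u_l=n!^2/((n-l)!\,(n+l)!)$.

Finally, with $S_m=1+\frac12+\dots+\frac1m$, we have

$$
\sum_{l=1}^n(-1)^{l-1}\frac{u_l}{l}=S_{2n}-S_n. \tag{3.12}
$$

Indeed, the increase of the left side from $n-1$ to $n$ is $n^{-2}\sum_l(-1)^{l-1}l\,u_l$. This telescopes to $1/(2n(2n-1))$, because

$$
2(2n-1)\,l\,u_l=(2l-1)(n+l)\,u_l+(2l+1)(n+l+1)\,u_{l+1}.
$$

The right side of (3.12) increases by the same amount, and both sides vanish at $n=0$.

## 4 Results.

For every $n\geq2$, every simple gauge group and all values of the couplings in (2.1), the one loop functions are (3.7) together with

$$
\begin{aligned}
\beta_1&=-\tfrac12\epsilon g+\tfrac12g^3\big[Nq_n-C_A\,(b_n+Q[H,K])-C_d\,Q[\widetilde H,\widetilde K]\big],\\
\gamma_A&=g^2\big[Nq_n-C_A\,(b_n-t_n+Q[H,K])-C_d\,Q[\widetilde H,\widetilde K]\big].
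\end{aligned} \tag{4.1}
$$

The constant and the quadratic form are

$$
b_n=\frac1{(n-1)!}\Big[2S_{2n}-\frac{4n^3-4n^2-7n-1}{2n(n+1)(2n+1)}\Big], \tag{4.2}
$$

$$
Q[H,K]=\Big\langle 2n\,xyz^2\,(H+yK_1+xK_2)^2+\tfrac13(xyz)^2\,(K_1+K_2+K_3)^2\Big\rangle. \tag{4.3}
$$

The bracket is $R$ summed over the three cyclic images of its argument. By (3.5) it is the linear map which sends $x^iy^jz^k$ to

$$
[i,j,k]=\frac{w_iw_jw_k\,(s_i+s_j+s_k)}{(2n+1)!},\qquad w_m=\frac{m!}{(n-m)!},\qquad s_m=(-1)^{n-m}\binom{2n+1}{m}, \tag{4.4}
$$

with $w_m=0$ for $m>n$. Moreover $Q$ is unchanged by the shift

$$
(H,K)\to(H,K)+\kappa\,\big(\widehat\Omega,\,-\partial_x\partial_y\Omega\big). \tag{4.5}
$$

We call the orbit of the origin under (4.5) the null line. At fixed $g$ the $\beta$-function is stationary in all the other couplings at each point of this line, provided $\widetilde H=\widetilde K=0$.

To derive these statements, substitute (2.6) and (3.2) into (3.3). The terms quadratic in $H$ and $K$ give (4.3). The linear terms are multiples of $xyz\,\Omega$, so they vanish by (3.10). The remainder is $\Omega E$ with

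$$
E=\Omega\,\big[2n(xy+yz+zx)+\tfrac14(x+y+z)^2\big].
$$

By (3.10) and (3.5), only the monomials of $E$ containing exactly two of the variables matter. By (2.5) the coefficient of $x^lz^{n+1-l}$ is $2n+1$, reduced by $\frac14$ for $l=1$ and for $l=n$. The same holds for the other two pairs of variables. Then (3.11) and (3.12) give

$$
(n-1)!\,R[\Omega E]=2S_{2n}-\frac n{n+1}-\frac12\Big[\frac1{n+1}+\frac1{n(2n+1)}-\frac1{(n+1)(2n+1)}\Big]+\frac{(-1)^n\,n!\,(n-1)!}{2\,(2n+1)!}.
$$

The last term cancels the ghost loop in (3.6). Adding $t_n$, as (3.1) requires, yields (4.2).

It remains to prove the invariance (4.5). For $\kappa=1$ the shift changes the coefficient of $x^iy^jz^k$ in $v_3$ by $[k(n-k)-k(i+j)]\,\omega_{ijk}=k\,\omega_{ijk}$. Thus

$$
\delta v_3=z\partial_z\Omega,\qquad \delta v_0=xyz\,(\partial_x\partial_y+\partial_y\partial_z+\partial_z\partial_x)\Omega. \tag{4.6}
$$

In the bilinear form of $Q$, the pairing of this vector with an arbitrary $H'$ is $2nR[xyzH'\sum_i\delta v_i]$. It vanishes by (3.10), since $\sum_i\delta v_i=(n-1)\Omega$.

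The pairing with an arbitrary $K'$ is $R$ of the cyclic sum of $xyzK_3'\,[2n(y\,\delta v_1+x\,\delta v_2)-\delta v_0]$. In units of $\omega_{ijk}$ the square bracket has coefficients $2n\,ij(n+k)-2n\,ijk=2n^2ij$. Away from the pure powers, $(x+y-z)\Omega$ has coefficients $2ij$. Therefore the square bracket equals

$$
n^2\big[(x+y-z)\,\Omega-x^n-y^n+z^n\big].
$$

Its contribution vanishes by (3.10) and (3.5), which completes the proof.

We now compare with the known cases. The formulae also make sense for $n=1$, where $b_1=\frac{11}3$ and $q_1=\frac13$. For $n=2$ the null line is the whole space of cubic couplings, so $Q=0$. This accounts for the cancellation noted in [5]. The values $b_2=\frac{249}{60}$ and $q_2=-\frac1{15}$ agree with [4, 5].

For $n=3$ write $H=h(x+y+z)$ and $K=k$. From $[3,2,1]=\frac1{40}$ and $[2,2,2]=-\frac1{10}$ we find

$$
b_3=\frac{1933}{840},\qquad q_3=\frac1{140},\qquad Q=-\frac3{10}\,(h+2k)^2. \tag{4.7}
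$$

Let $\hat g_i=g_i/g_1$ be the ratios of the couplings of [6], whose common sign depends on the convention for $D_\mu$. In our conventions the relevant part of that Lagrangian is

$$
\tfrac14(D_\mu D_\nu G^a_{\sigma\rho})^2+\tfrac14\hat g_2f^{abc}G^a_{\mu\nu}D_\mu G^b_{\sigma\rho}D_\nu G^c_{\sigma\rho}+\tfrac12\hat g_3f^{abc}G^a_{\mu\nu}D_\sigma G^b_{\mu\rho}D_\sigma G^c_{\nu\rho}.
$$

Its vertex is

$$
{\cal V}_{\rm kin}+\tfrac12(1-\hat g_2)\sum_{\rm cyc}z\,(p_1\cdot p_2\,Y_3+Z)+\tfrac14\hat g_3\,(x+y+z)(xY_1+yY_2+zY_3+2Z),
$$

so that $h=\frac14(\hat g_3-\hat g_2-3)$ and $k=\frac12\hat g_2-1$. With $N=2N_f$ and $C_A=N_c$, the one loop term of (4.1) becomes

$$
\beta_1=\frac{g_1}{6720}\Big[48N_fg_1^2-7732N_cg_1^2+63N_c\,(3g_2+g_3-11g_1)^2\Big]. \tag{4.8}
$$

Expanding the square reproduces all seven coefficients of $\beta_1$ in [6]. The three one loop anomalous dimensions agree as well.

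In ten dimensions the general cubic couplings are

$$
H=h_1(x^2+y^2+z^2)+h_2(xy+yz+zx),\qquad K=k_1(x+y)+k_2z,\qquad\widetilde K=k_3(x-y).
$$

The brackets needed are $[4,3,1]=\frac{11}{5040}$ and $[4,2,2]=-[3,3,2]=\frac{11}{840}$. We have

$$
H+yK_1+xK_2=a_1(x^2+y^2)+a_2xy+a_3z(x+y)+a_4z^2,
$$

with $(a_1,a_2,a_3,a_4)=(h_1+k_1,\;h_2+2k_2,\;h_2+k_1,\;h_1)$. Then (4.3) gives

$$
\tfrac{2520}{11}\,Q=8\big[7a_3^2-6a_1^2-3a_2^2+12a_1a_2-10a_1a_3+2a_1a_4-12a_2a_3+6a_2a_4\big]-3(2k_1+k_2)^2.
$$

For the odd coupling, $y\widetilde K_1+x\widetilde K_2=k_3(x-y)(z-x-y)$ and $\sum_i\widetilde K_i=0$. Completing the squares, ten dimensional QCD has

$$
\begin{aligned}
\beta_1&=-\frac\epsilon2g-\frac{g^3}2\Big[\frac N{1890}+\Big(\frac{12557}{15120}+Q\Big)C_A-\frac{143}{315}k_3^2\,C_d\Big],\\
Q&=\frac{11}{2520}\Big[61(2k_1-3k_2)^2-32(h_2+2k_1)^2-8(2h_1-2h_2+5k_1-9k_2)^2\Big],\\
\gamma_A&=-g^2\Big[\frac N{1890}+\Big(\frac{11423}{15120}+Q\Big)C_A-\frac{143}{315}k_3^2\,C_d\Big],\\
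\gamma_c&=-\frac3{80}C_Ag^2,\qquad\gamma_\psi=\frac9{40}C_Fg^2.
\end{aligned} \tag{4.9}
$$

The three squares vanish together exactly on the null line $(h_1,h_2,k_1,k_2)=\kappa\,(3,4,-2,-\frac43)$, which checks the arithmetic.

## 5 Large $N_f$ check.

To locate the fixed point we need the quark contribution to the running of the cubic couplings. By Furry's theorem it involves only $f^{abc}$.

In the quark triangle let $k_i$ be the momentum of the line opposite vertex $i$, with Feynman parameter $\alpha_i$. Then $k_1=\ell+\alpha_3p_2-\alpha_2p_3$ and cyclically. The combined denominator is $\ell^2+U$, where $U=\alpha_2\alpha_3x+\alpha_3\alpha_1y+\alpha_1\alpha_2z$. The numerator $T$ is the normalized trace of the product of the $\gamma$-matrices contracted with $e_1,k_3,e_2,k_1,e_3,k_2$, in that order.

The terms of $T$ which produce no factor $e_i\cdot e_j$ sum to $-4\alpha_1\alpha_2\alpha_3Z$. To isolate $Y_3$, take $e_1=e_2=e$ normal to the plane of the momenta and $e_3$ in it. Then

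$$
T=(e_3\cdot k_1)\big[4(e\cdot\ell)^2-p_1\cdot p_2-k_3^2\big]+\tfrac12(e_3\cdot p_1)(k_1^2+k_2^2-z).
$$

The $k_3^2$ term integrates to zero because $e_3\cdot p_3=0$. Write $\int_\alpha$ for the integral over the simplex, with $\int_\alpha\alpha_1^a\alpha_2^b\alpha_3^c=a!\,b!\,c!/(a+b+c+2)!$. Apart from a factor $(-1)^{n-1}/\epsilon$, the poles multiplying $Z$ and $Y_3$ are

$$
\begin{aligned}
Z:&\quad 4\int_\alpha\frac{\alpha_1\alpha_2\alpha_3U^{n-2}}{(n-2)!}=\frac{4(n-1)!}{(2n+1)!}\,\widehat\Omega,\\
Y_3:&\quad-2\int_\alpha\frac{\alpha_3U^{n-1}}{(n-1)!}+\Big\{\int_\alpha\frac{(\frac12z-\alpha_3\,p_1\cdot p_2)\,U^{n-2}}{(n-2)!}+\frac{(n-1)!\,(x^{n-1}+y^{n-1})}{2\,(2n-1)!}\Big\}.
\end{aligned}
$$

The first term of the second line is $-2(n-1)!\,(n-z\partial_z)\Omega/(2n+1)!$. In units of $(n-1)!\,\omega_{ijk}/(2n-1)!$, the integral in braces has coefficients

$$
\frac{k(n-1+k)+i(j+k)+j(i+k)}{2(j+k)(i+k)}=1.
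$$

The exceptions are $x^{n-1}$ and $y^{n-1}$, where it gives $\frac12$ and the last term supplies the other half.

So the pole is $2q_n{\cal V}/\epsilon$ with $v_3=\Omega+z\partial_z\Omega/(2n^2)$ and $H=\widehat\Omega/(2n^2)$. By (4.6) this is the point

$$
\kappa=\frac1{2n^2} \tag{5.1}
$$

of the null line. For $n=3$ it gives $\hat g_2=\frac{17}9$ and $\hat g_3=\frac{16}3$, the leading critical values found in [6]. In ten dimensions it gives $(h_1,h_2,k_1,k_2)=(\frac3{32},\frac18,-\frac1{16},-\frac1{24})$.

We can now solve for the fixed point in the manner of [16]. The divergence of the quark loop is a gauge invariant local functional. It therefore defines values $\lambda^q_I$ for all the couplings in (2.1), and their cubic part is (5.1). The one loop flow has the form

$$
\beta_{\lambda_I}=g^2\big[Nq_n(\lambda_I-\lambda_I^q)+B_I(\lambda)\big],
$$

where the polynomials $B_I$ come from gluon and ghost loops and do not depend on $N$. By the implicit function theorem there is, for large $N$, a unique zero with $\lambda=\lambda^q+O(1/N)$.

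Since $\lambda^q$ lies on the null line, both quadratic forms in (4.1) are $O(1/N^2)$ at this zero, whatever the $B_I$ may be. Hence the critical coupling and the quark exponent $\eta=2\gamma_\psi(g_*)$ are

$$
g_*^2=\frac{\epsilon}{Nq_n-C_Ab_n}+O\Big(\epsilon^2;\frac\epsilon{N^4}\Big),\qquad
\eta=\frac{2(n-1)\,t_nC_F\,\epsilon}{Nq_n-C_Ab_n}+O\Big(\epsilon^2;\frac\epsilon{N^4}\Big). \tag{5.2}
$$

For even $n$ the coupling $g_*$ is real when $\epsilon<0$, while the exponent is real for either sign.

The result of [3] for the non-abelian Thirring model is

$$
\eta=\frac{C_F\eta_0}N+\frac{C_F^2\eta_a+C_FC_A\eta_b}{N^2}+\dots
$$

With $\mu=d/2$,

$$
\eta_0=\frac{(\mu-2)(2\mu-1)\Gamma(2\mu)}{\Gamma^2(\mu)\Gamma(\mu+1)\Gamma(2-\mu)},\qquad
\frac{\eta_b}{\eta_0^2}=\frac{P(\mu)\,\Psi}{4(2\mu-1)^2(2\mu-3)(\mu-2)^2}-\frac{\mu(\mu-1)(\Psi^2+\Phi)}{2(2\mu-1)(\mu-2)}+\rho(\mu).
$$

Both $\rho$ and $\eta_a/\eta_0^2$ are regular for $\mu>2$, and

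$$
\begin{aligned}
P&=8\mu^5-92\mu^4+270\mu^3-301\mu^2+124\mu-12,\\
\Psi&=\psi(2\mu-3)+\psi(3-\mu)-\psi(1)-\psi(\mu-1),\\
\Phi&=\psi'(2\mu-3)-\psi'(3-\mu)-\psi'(\mu-1)+\psi'(1).
\end{aligned}
$$

At $\mu=n+1-\epsilon$ we have $\eta_0=2(n-1)t_n\epsilon/q_n+O(\epsilon^2)$ and $\eta_a=O(\epsilon^2)$, both as (5.2) requires. Also

$$
\Psi=-\frac1\epsilon+S_{2n-2}-\frac1{n-1}+O(\epsilon),\qquad\Phi=-\frac1{\epsilon^2}+O(1).
$$

Therefore

$$
(n-1)!\;q_n\lim_{\epsilon\to0}\frac{\eta_b}{\eta_0}=2S_{2n-2}-\frac2{n-1}-\frac{8n^5-52n^4-18n^3+37n^2+4n-3}{2n(n+1)(2n+1)(2n-1)(n-1)}.
$$

Using $2S_{2n}=2S_{2n-2}+\frac2{2n-1}+\frac1n$, the right side is identically $(n-1)!\,b_n$. So (5.2) agrees with [3] at $O(\epsilon)$ through $O(1/N^2)$ in every even dimension $d\geq6$.

Equation (5.2) also fixes the next order, which lies beyond [3]. The coefficient of $1/N^3$ in $\eta$ is

$$
\eta_3=\frac{2(n-1)\,t_n\,b_n^2}{q_n^3}\,C_FC_A^2\,\epsilon+O(\epsilon^2). \tag{5.3}
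$$

This provides a constraint in each of these dimensions on a future $O(1/N_f^3)$ computation.

## 6 Sign of the $\beta$-function beyond eight dimensions.

In six dimensions the one loop term of $\beta_1$ is always negative. In eight dimensions (4.7) shows that it is positive for all real couplings once $N>\frac{1933}6C_A$. No restriction of either kind survives in higher dimensions, because $Q$ is indefinite for every $n\geq4$.

For $n=4$ this is visible in (4.9). For $n\geq5$ take $H=x^{n-2}+y^{n-2}+z^{n-2}$ and $K=\tau z^{n-3}$. Discarding the monomials of (4.3) with an exponent above $n$ leaves $Q=Q_0+2\tau Q_1+\tau^2Q_2$, where

$$
\begin{aligned}
Q_0&=8n\,[n,n-1,1]+4n\,[n-1,n-1,2],\\
Q_1&=8n\,[n,n-2,2],\\
Q_2&=(4n+2)\,[n-1,n-1,2]+4n\,[2n-5,3,2].
\end{aligned}
$$

The last bracket is zero for $n\geq6$ and positive for $n=5$. Put

$$
C=\binom{2n+1}n,\qquad u=\frac{n!\,C}{(n+2)(2n+1)!},\qquad\delta=\frac{(-1)^n(2n+1)(n+2)}C.
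$$

Then (4.4) gives

$$
[n,n-1,1]=(2-\delta)u,\qquad[n-1,n-1,2]=-2(n-1)(2-\delta)u,
$$

$$
[n,n-2,2]=\Big(2n-2+\frac{12}{n+3}+n\delta\Big)u.
$$

It follows that

$$
Q\big|_{\tau=0}=-8n(n-2)(2-\delta)\,u,\qquad Q\big|_{\tau=1}\geq\Big[8n+8+\frac{192n}{n+3}+(32n^2-20n-4)\,\delta\Big]u. \tag{6.1}
$$

The quantity $n^2|\delta|$ equals $\frac{25}6$ at $n=5$. It decreases from there on, since at each step $C$ grows by a factor above $3$ and the polynomial by a factor below $2$. So the first value in (6.1) is negative. The second is at least $(168-\frac{400}3)u$, which is positive.

Since $Q$ is homogeneous, it takes every real value. Thus for $d\geq10$, any simple gauge group and any $N_f$, there are open sets of real cubic couplings on which the one loop term of $\beta_1$ has either sign. They are separated by a quadric on which it vanishes. This is a statement about $\beta_1$ alone. Whether a trajectory stays in one of these regions depends on the other $\beta$-functions.

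## 7 Discussion.

We have extended the one loop gauge $\beta$-function and field anomalous dimensions of [6], together with their large $N_f$ test, from eight dimensions to all even dimensions and all simple gauge groups. The identity (3.10) explains why the six dimensional $\beta$-function does not involve the cubic coupling. It also explains why the eight dimensional one is a constant plus a perfect square, and why the large $N_f$ fixed point sits at the zero of that square. From ten dimensions onwards the stationary value is a saddle, and couplings odd under charge conjugation begin to contribute.

The main open problem is the gluonic part $B_I$ of the remaining $\beta$-functions. We expect the null line to be the cubic part of the conformally invariant Lagrangians of [8, 9], and to be preserved by the flow. In support of this, the quartic couplings enter the cubic $\beta$-functions of [6] only with the factor $3g_2+g_3-11g_1$. We have not proved either statement for general $n$. If the line is preserved, the $O(\epsilon)$ term of (5.2) is exact to all orders in $1/N_f$. We have also shown only for $d\leq10$ that the null line contains every null direction of $Q[H,K]$.
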